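\documentclass[10pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}

\begin{document}

\title{The Laplacian Spectrum Determines Optimal Joint Centrality to Within a Factor of Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a noisy consensus network of $n$ agents in which $m$ leaders observe an external signal. Fitch and Leonard showed that the best noise-free leaders are those of maximal joint centrality. That characterization leaves open how large the maximum is and how to approach it without searching all leader sets. We prove that on every connected, undirected, weighted graph, and for every $m<n$, the least normalized total system error lies between $T_m$ and $2T_m$, where $T_m$ is the sum of the reciprocals of the $n-m$ largest Laplacian eigenvalues. Both constants are optimal for every $m$. A leader set drawn from a determinantal distribution meets the upper bound in expectation, which gives a $(2+\varepsilon)$-approximation algorithm. Earlier spectral bounds lose a factor $m+1$, and greedy selection can lose a factor of order $n$. For any number of noise-corrupted leaders with arbitrary gains, we express joint centrality in closed form and maximize it to within an absolute constant factor in expected polynomial time. We also show that approximation within a factor sufficiently close to one is NP-hard.
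\end{abstract}

\section{Introduction}

When only a few members of a group can measure a signal of interest, the accuracy of the whole group depends on where those members sit in the interaction network. In the standard model, agents run a consensus protocol under white noise, a set $S$ of $m$ leaders also feeds back the signal, and $S$ is chosen to minimize the total steady-state variance \cite{PB,LFJ}. We write $J(S)$ for this variance, normalized as in Section~\ref{sec:model}. The same objective arises in sensor placement for Gaussian free fields \cite{MS} and in the reduction of graph Laplacians \cite{FoLi}.

Fitch and Leonard \cite{FL} related $J(S)$ to the structure of the graph. Their main theorem states that $J(S)=n/\rho_S$ for noise-free leaders, where the \emph{joint centrality} $\rho_S$ is built from information centralities, resistance distances and biharmonic distances. They gave analogous formulas for one and two noise-corrupted leaders. These results evaluate a given set. In this paper we ask for the value of the best set, and for an efficient way to find a set that is nearly as good.

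Exact optimization is NP-hard \cite{MS,LPSYZ}. Efficient exact algorithms exist for paths and rings \cite{PMD}, and there is an approximation scheme for graphs of bounded tree-width \cite{MS}. On general graphs, most guarantees rest on the supermodularity of $J$ \cite{CBP,MP,LPSYZ,FoLi}. For example, Li et al.\ \cite{LPSYZ} prove that greedy selection achieves a fraction $1-\frac{m}{(m-1)e}$ of the largest possible \emph{decrease} in error from the best single leader. Such guarantees do not control the ratio of the error to its optimal value; see Section~\ref{sec:greedy}.

Bounds on that ratio come from low-rank approximation. Let $0=\lambda_1<\lambda_2\le\dots\le\lambda_n$ be the eigenvalues of the Laplacian $L$, and let $T_m=\sum_{i>m}1/\lambda_i$. Volume sampling \cite{DRVW,BW}, applied to $(L+\delta I)^{-1}$ with $\delta\to0$, gives $\min_S J(S)\le(m+1)T_m$. A refinement gives $\frac{m+1}{m+1-\ell}T_\ell$ for $\ell\le m$ \cite{GS}, but $T_{m-1}/T_m$ can be arbitrarily large. For general positive definite matrices the factor $m+1$ cannot be lowered \cite{DRVW}.

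We make three contributions. First, we replace $m+1$ by $2$ for all graphs, and we show that $2$ is optimal for every $m$. To our knowledge, this gives the first constant-factor approximation of the optimal error on general graphs. The distribution from which we draw the leaders is known. It was used for graph signals by Tremblay, Amblard and Barthelm\'e \cite{TAB} and for column selection in \cite{BBC,CK}, and Cortinovis and Kressner \cite{CK} prove the factor $m+1$ for it. What is new is the bound. Second, we treat any number of noise-corrupted leaders, with unequal gains and with restrictions on which agents may lead, and obtain the approximation factor $48$. Third, we strengthen the known NP-hardness to exclude an approximation scheme.

Section~\ref{sec:model} states the problem and Section~\ref{sec:review} collects facts about electrical networks. Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:interp} interprets it and takes up noise-corrupted leaders, hardness and greedy selection. Section~\ref{sec:nystrom} gives an application to matrix approximation, and Section~\ref{sec:final} lists what remains open.

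\section{Model and Problem Statement}\label{sec:model}

Let $\mathcal G$ be a connected, undirected graph with positive edge weights, node set $\V=\{1,\dots,n\}$ and Laplacian $L$. Each node $i$ in a set $\mathcal C\subseteq\V$ of candidates has a gain $k_i\in(0,\infty]$. For a nonempty leader set $S\subseteq\mathcal C$, let $F=\V\setminus S$, and let $K$ be diagonal with entries $k_i$ on $S$ and zero on $F$. The deviation $\mathbf x$ of the agents' states from the signal obeys
\begin{align}
d\mathbf x=-(L+K)\mathbf x\,dt+\sigma\,d\mathbf W,
\end{align}
where $\mathbf W$ is a standard Wiener process in $\mathbb R^n$. The total system error, which is the trace of the steady-state covariance, equals $\frac{\sigma^2}{2}J(S)$, where
\begin{align}
J(S)=\Tr\big((L+K)^{-1}\big).
\end{align}
Infinite gains are understood as limits. The model of \cite{FL} has $\mathcal C=\V$ and equal gains.

We write $B_U$ for the principal submatrix of a matrix $B$ indexed by $U$, and $B[U]$ for the submatrix formed by the rows in $U$. The \emph{noise-free} case is $\mathcal C=\V$ with all gains infinite. There $J(S)$ equals
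\begin{align}
J_\infty(S)=\Tr\big(L_F^{-1}\big).
\end{align}
For all gains we call $\rho_S=n/J(S)$ the joint centrality of $S$. By Theorems~1 and~2 of \cite{FL}, this agrees with the definitions given there.

\begin{definition}[Approximate leader selection]
Given $1\le m<n$ with $m\le|\mathcal C|$, let $J^*$ be the minimum of $J(S)$ over all $S\subseteq\mathcal C$ with $|S|=m$. Such a set is an \emph{$\alpha$-approximation} if $J(S)\le\alpha J^*$, that is, if its joint centrality is at least $1/\alpha$ times the maximum.
\end{definition}

Running times count operations on real numbers, together with one eigendecomposition of $L$.

\section{Review of Grounded Laplacians and Electrical Networks}\label{sec:review}

The following standard facts hold on every connected weighted graph; see \cite[Ch.~2]{LP} and \cite{DB}. For a nonempty node set $U$, let $G_U$ be the inverse of $L_{\V\setminus U}$, padded with zeros in the rows and columns of $U$. Then $R(x,U)=G_U(x,x)$ is the effective resistance from $x$ to $U$, and
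\begin{align}
J_\infty(S)=\sum_{x\notin S}R(x,S).\label{eq:sumR}
\end{align}
The resistance distance $r_{x,y}=R(x,\{y\})$ satisfies
\begin{align}
G_{\{t\}}(x,y)=\tfrac12(r_{x,t}+r_{y,t}-r_{x,y}).\label{eq:three}
\end{align}

Consider the continuous-time random walk with generator $-L$, started at $x$. The entry $G_U(x,y)$ is the expected time it spends at $y$ before reaching $U$. Let $h^U_u(x)$ be the probability that it first reaches $U$ at $u$. Both quantities are nonnegative and do not increase when $U$ grows, and $\sum_{u\in U}h_u^U(x)=1$. The strong Markov property gives, for $y\notin U$ and $U\subseteq U'$,
\begin{align}
G_U(x,y)&=\mathbb P_x(\text{reach $y$ before $U$})\,R(y,U),\label{eq:hit}\\
G_U(x,y)&=G_{U'}(x,y)+\sum_{u\in U'\setminus U}h_u^{U'}(x)\,G_U(u,y),\label{eq:markov}\\
R(x,U)&=R(x,U\cup\{y\})+G_U(x,y)^2/R(y,U).\label{eq:add}
\end{align}
For $y\in U$, all terms in (\ref{eq:markov}) vanish. Block multiplication gives
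\begin{align}
LG_U\e_x=\e_x-\sum_{u\in U}h^U_u(x)\e_u,\qquad G_ULG_U=G_U,\qquad G_ULh_u^U=0.\label{eq:block}
\end{align}

For $|U|\ge2$, the \emph{Kron reduction} $B^U$ is the Schur complement of $L$ onto $U$. It is the Laplacian of a weighted graph on $U$, and
\begin{align}
B^U_{u,v}=(h_u^U)^TLh_v^U,\qquad B^U_{u,u}=\frac1{R(u,U\setminus u)},\qquad B^U_{u,v}=-\frac{h_v^{U\setminus u}(u)}{R(u,U\setminus u)}\quad(v\ne u).\label{eq:kron}
\end{align}
Since $(y_u-y_v)^2\le2y_u^2+2y_v^2$, every Laplacian $B$ satisfies
\begin{align}
B\preceq2\diag(B).\label{eq:two}
\end{align}
Finally, let $L^+$ be the pseudoinverse of $L$. For $b\perp\one$, Dirichlet's principle states that
\begin{align}
b^TL^+b=\max_g\,\big(2b^Tg-g^TLg\big)\ge b^TG_Ub,\label{eq:dir}
\end{align}
where the inequality follows from the choice $g=G_Ub$.

\section{The Laplacian spectrum and the optimal $m$ noise-free leaders}\label{sec:main}

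Our main result compares the optimal error with a function of the eigenvalues, using a random leader set built from the eigenvectors. We define both first.

\begin{definition}[Spectral tail and spectral leader set]\label{def:spec}
Let $\nu_1=\one/\sqrt n,\nu_2,\dots,\nu_n$ be orthonormal eigenvectors of $L$ for $\lambda_1,\dots,\lambda_n$, and let $\Phi=[\nu_1,\dots,\nu_m]$. The \emph{spectral tail} is
\begin{align}
T_m=\sum_{i=m+1}^n\frac1{\lambda_i}.
\end{align}
A \emph{spectral leader set} is a random set of $m$ nodes with distribution
\begin{align}
\mathbb P(S)=\det(\Phi[S])^2.\label{eq:dpp}
\end{align}
\end{definition}

These probabilities sum to $\det(\Phi^T\Phi)=1$ by the Cauchy--Binet formula.

\begin{theorem}\label{thm:main}
Let $\mathcal G$ be a connected, undirected, weighted graph of order $n$, and let $1\le m<n$. Every set $S$ of $m$ noise-free leaders has $J_\infty(S)\ge T_m$, and a spectral leader set has $\mathbb E\,J_\infty(S)\le2T_m$. Hence, in the noise-free case,
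\begin{align}
T_m\le J^*\le2T_m,\qquad\text{equivalently}\qquad\frac n{2T_m}\le\max_{|S|=m}\rho_S\le\frac n{T_m}.\label{eq:main}
\end{align}
For each fixed $m$, neither constant can be improved, even among unweighted graphs.
\end{theorem}

The proof uses two lemmas about sets of $m+1$ nodes. Passing to such sets through the Cauchy--Binet formula is the device behind volume sampling \cite{DRVW}. The graph structure enters through the second lemma.

\begin{lemma}\label{lem:cb}
Let $\Phi\in\mathbb R^{n\times m}$ have orthonormal columns. For $U=\{u_0<\dots<u_m\}\subseteq\V$, define $b^U\in\mathbb R^n$ to be zero outside $U$, with $b^U_{u_i}=(-1)^i\det(\Phi[U\setminus u_i])$. Then $\Phi^Tb^U=0$, and
\begin{align}
\sum_{|U|=m+1}b^U(b^U)^T=I-\Phi\Phi^T.
\end{align}
\end{lemma}

\begin{proof}
For $z\in\mathbb R^n$ let $Z=[z,\Phi]$. Expansion along the first column gives $\det(Z[U])=z^Tb^U$. This vanishes when $z$ is a column of $\Phi$. By the Cauchy--Binet formula,
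\[
\sum_U(z^Tb^U)^2=\det(Z^TZ)=\|z\|^2-\|\Phi^Tz\|^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:energy}
If $|U|\ge2$, and $b\perp\one$ is supported on $U$, then
\begin{align}
\sum_{u\in U}b_u^2\,R(u,U\setminus u)\le2\,b^TL^+b.
\end{align}
\end{lemma}

\begin{proof}
Let $s$ denote the left side. Put $y_u=\frac12b_uR(u,U\setminus u)$ and $g=\sum_{u\in U}y_uh_u^U$. Since $g=y$ on $U$, we have $2b^Tg=s$. By (\ref{eq:kron}) and (\ref{eq:two}),
\[
g^TLg=y^TB^Uy\le2\sum_{u\in U}\frac{y_u^2}{R(u,U\setminus u)}=\frac s2.
\]
Now (\ref{eq:dir}) gives $b^TL^+b\ge s/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Cauchy interlacing, the $i$th smallest eigenvalue of $L_F$ is at most $\lambda_{m+i}$. Summing reciprocals gives $J_\infty(S)\ge T_m$.

For the upper bound, use (\ref{eq:sumR}) and group the pairs $(S,u)$ with $u\notin S$ according to the set $U=S\cup\{u\}$:
\begin{align}
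\mathbb E\,J_\infty(S)=\sum_{|S|=m}\sum_{u\notin S}\det(\Phi[S])^2R(u,S)=\sum_{|U|=m+1}\sum_{u\in U}(b^U_u)^2R(u,U\setminus u).\label{eq:group}
\end{align}
Each $b^U$ is orthogonal to $\one$, because $\one$ lies in the range of $\Phi$. Lemma~\ref{lem:energy} and then Lemma~\ref{lem:cb} yield
\begin{align}
\mathbb E\,J_\infty(S)\le2\sum_{|U|=m+1}(b^U)^TL^+b^U=2\Tr\big(L^+(I-\Phi\Phi^T)\big).\label{eq:general}
\end{align}
The right side equals $2T_m$. Appendix~\ref{app:sharp} shows that $J^*/T_m$ tends to $1$ on large stars and to $2$ on chains of $m$ large cliques.
\end{proof}

\begin{corollary}\label{cor:alg}
For every $\varepsilon>0$, a set $S$ of $m$ nodes with $J_\infty(S)\le(2+\varepsilon)T_m$ can be found in expected time $O((1+1/\varepsilon)n^3)$. In the noise-free case, this set is a $(2+\varepsilon)$-approximation.
\end{corollary}

\begin{proof}
The following procedure samples (\ref{eq:dpp}) exactly \cite{HKPV}. Choose a row of $\Phi$ with probability proportional to its squared norm, project all rows onto the orthogonal complement of the chosen row, and continue until $m$ rows are chosen. This takes $O(nm^2)$ operations, and evaluating $J_\infty(S)$ takes $O(n^3)$.

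The variable $J_\infty(S)-T_m$ is nonnegative with mean at most $T_m$. By Markov's inequality, it exceeds $(1+\varepsilon)T_m$ with probability at most $1/(1+\varepsilon)$. Drawing until the required bound holds therefore takes at most $1+1/\varepsilon$ draws on average.
\end{proof}

\section{Interpretation}\label{sec:interp}

We make two remarks on Theorem~\ref{thm:main} and then use it to select noise-corrupted leaders.

\begin{remark}
In \cite{FL}, good leaders are described as balancing individual centrality against coverage of the graph. The weight (\ref{eq:dpp}) is a measure of coverage: it is the squared volume spanned by the leaders when each node is represented by its entries in the $m$ slowest modes. Theorem~\ref{thm:main} says that sampling by coverage alone loses at most a factor of two. For $m=1$ the distribution is uniform, and the upper bound is the identity $\frac1n\sum_{x,y}r_{x,y}=2\Tr(L^+)$.
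\end{remark}

\begin{remark}
The proof of (\ref{eq:general}) used only that $\Phi$ has orthonormal columns and has $\one$ in its range. Approximate eigenvectors can therefore be used. Their only effect is on the trace in (\ref{eq:general}), and no gap between $\lambda_m$ and $\lambda_{m+1}$ is needed.
\end{remark}

\subsection{Joint centrality and $m$ noise-corrupted leaders}

We first extend the formulas of \cite{FL} to all $m$ and all gains. This is a direct calculation with the Woodbury identity. Let $K_f=n\Tr(L^+)$ be the Kirchhoff index, let $L^{2+}=(L^+)^2$, and let $\Gamma$ be the matrix of biharmonic distances $(\e_i-\e_j)^TL^{2+}(\e_i-\e_j)$.

\begin{proposition}\label{prop:formula}
Let $S$ be a set of $m<n$ leaders. Put $C=L^+_S+\diag(1/k_s)_{s\in S}$, $\alpha=\one^TC^{-1}\one$ and $Q=C^{-1}-\alpha^{-1}C^{-1}\one\one^TC^{-1}$. Then
\begin{align}
\frac n{\rho_S}=\frac{K_f}n+\frac n\alpha+\frac12\Tr(Q\Gamma_S).
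\end{align}
\end{proposition}

\begin{proof}
The submatrix $L_S^+$ of $L^+$ is positive definite because $m<n$. By continuity we may take the gains finite. Let $P=L^++t\one\one^T$, so that $P^{-1}\to L$ as $t\to\infty$. The Woodbury identity gives
\[
\Tr\big((P^{-1}+K)^{-1}\big)=\frac{K_f}n+nt-\Tr\big((C+t\one\one^T)^{-1}(L^{2+}_S+nt^2\one\one^T)\big).
\]
We have $\one^T(C+t\one\one^T)^{-1}\one=\alpha/(1+t\alpha)$ and $(C+t\one\one^T)^{-1}\to Q$. The right side thus tends to $K_f/n+n/\alpha-\Tr(QL_S^{2+})$. Since $Q\one=0$, we have $\Tr(Q\Gamma_S)=-2\Tr(QL^{2+}_S)$.
\end{proof}

\subsection{Near-optimal selection of $m$ noise-corrupted leaders}

With finite gains, $T_m$ no longer determines the order of $J^*$, which diverges as the gains tend to zero. It may also pay to place several leaders close together so that their noise averages out. We therefore spend part of the budget on a spectral leader set and the rest greedily.

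\begin{theorem}\label{thm:noisy}
For every connected, undirected, weighted graph, every candidate set, all gains $k_i\in(0,\infty]$ and every admissible $m$, a $48$-approximation can be found in expected polynomial time.
\end{theorem}

For $m=1$ we try every candidate, so assume $m\ge2$. We represent gains by resistors, as in \cite{PYZ}. To each candidate $i$ with $k_i<\infty$, attach a new pendant node by an edge of weight $k_i$, and call that node the \emph{terminal} of $i$. A candidate with $k_i=\infty$ is its own terminal. Let $\hat L$ be the Laplacian of the enlarged graph and $\hat n$ its order.

In this subsection and in Appendix~\ref{app:lemmas}, the notation of Section~\ref{sec:review} refers to the enlarged graph, while $\V$ and $T_\ell$ refer to the original one. Set
\[
f(U)=\sum_{x\in\V}R(x,U).
\]
No current flows to an ungrounded pendant node. Hence $f(U)=J(S)$ when $U$ is the set of terminals of $S$, and $f(U)=J_\infty(U)$ when $U\subseteq\V$.

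The algorithm performs the following steps for each $\ell=1,\dots,m$ and returns the best of the $m$ results.
\begin{enumerate}
\item Using Corollary~\ref{cor:alg}, find $S_0\subseteq\V$ with $|S_0|=\ell$ and $f(S_0)\le2.02\,T_\ell$.
\item For each $s\in S_0$, choose a terminal nearest to $s$ in resistance distance. Let $U_0$ be the set of chosen terminals.
\item Add terminals one at a time, each time decreasing $f$ as much as possible, until there are $m$. Let $U_t$ be the set after $t$ additions.
\end{enumerate}

For the analysis, fix an optimal set $O$ of $m$ terminals, so that $f(O)=J^*$. For $o\in O$, write $h_o=h_o^O$ and define
\begin{align}
w_o=\sum_{x\in\V}h_o(x)^2,\qquad\theta_o=\frac1{w_o}\sum_{x\in\V}h_o(x)^2\big(1-h_o(x)\big)^2,\qquad\Theta=\sum_{o\in O}\theta_o.
\end{align}
Here $w_o>0$, because $h_o$ is positive at the candidate whose terminal is $o$, and $0\le\theta_o\le1$. Informally, $\Theta$ counts the optimal leaders that share their followers with other leaders.

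Three lemmas, proved in Appendix~\ref{app:lemmas}, correspond to the three steps. The first says that Step~1 can do without $\lfloor\Theta/2\rfloor$ of the leaders. The third will show that this many greedy additions suffice.

\begin{lemma}\label{lem:spare}
If $\ell=m-\lfloor\Theta/2\rfloor$, then $T_\ell\le\frac32J^*$.
\end{lemma}

\begin{lemma}\label{lem:near}
Every set of terminals $U\supseteq U_0$ satisfies $\sum_{o\in O}w_oR(o,U)\le2\big(J^*+f(S_0)\big)$.
\end{lemma}

\begin{lemma}\label{lem:gain}
Let $U$ be a nonempty set of terminals with $\sum_{o\in O}w_oR(o,U)\le a$. Put $X=f(U)-f(U\cup O)$ and $\tau=\max_{o\in O}\big(f(U)-f(U\cup\{o\})\big)$. Then
\begin{align}
X\le\sqrt{aX}+\sqrt{a\Theta\tau}.
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:noisy}]
The expected running time is polynomial by Corollary~\ref{cor:alg}. Let $j=\lfloor\Theta/2\rfloor\le m/2$, and consider the round $\ell=m-j$. Since $|U_0|\le\ell$, Step~3 makes at least $j$ additions. Lemma~\ref{lem:spare} gives $f(S_0)\le3.03J^*$. By Lemma~\ref{lem:near}, Lemma~\ref{lem:gain} then applies to every $U_t$ with $a=8.06J^*$. Denote the corresponding quantities by $X_t$ and $\tau_t$, and let $Z_t=f(U_t)-J^*$. We claim that
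\begin{align}
Z_j\le(1+\sqrt2)^2a.\label{eq:claim}
\end{align}

We may assume $Z_j>a$. Put $\kappa=1-\sqrt{a/Z_j}>0$. For $t\le j$, monotonicity of $f$ gives $X_t\ge Z_t\ge Z_j$. Hence
\[
\kappa X_t\le X_t-\sqrt{aX_t}\le\sqrt{a\Theta\tau_t}.
\]
In particular $\Theta>0$, and $\tau_t\ge qX_t^2$ with $q=\kappa^2/(a\Theta)$. Since $\tau_0\le X_0$, we obtain $1/Z_0\ge1/X_0\ge q$. For $t<j$, the greedy rule gives $Z_t-Z_{t+1}\ge\tau_t\ge qZ_t^2$, and so $1/Z_{t+1}\ge1/Z_t+q$. Therefore
\[
Z_j\le\frac1{(j+1)q}=\frac{a\Theta}{(j+1)\kappa^2}\le\frac{2a}{\kappa^2}.
\]
This reads $\sqrt{Z_j}-\sqrt a\le\sqrt{2a}$, which is (\ref{eq:claim}). Later additions do not increase $f$. The returned set thus has error at most $\big(1+8.06(1+\sqrt2)^2\big)J^*<48J^*$.
\end{proof}

\subsection{Limits of efficient selection}

The factor in Corollary~\ref{cor:alg} cannot be brought arbitrarily close to one. To see this, we make the reduction of \cite{MS,LPSYZ} quantitative.

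\begin{proposition}\label{prop:hard}
There is an $\varepsilon_0>0$ such that finding a $(1+\varepsilon_0)$-approximation is NP-hard, even for noise-free leaders on unweighted $3$-regular graphs.
\end{proposition}

\begin{proof}
See Appendix~\ref{app:hard}.
\end{proof}

\subsection{Comparison with greedy selection}\label{sec:greedy}

Greedy selection on its own has no constant approximation factor, even for two noise-free leaders. Take two unweighted cliques of order $N$, and join a further node $z$ to a node $u$ of the first and to a node $v$ of the second. Thus $n=2N+1$. Within a clique, the resistance distances from any one node sum to $c=2(N-1)/N$.

We have $J_\infty(\{z\})=2N+2c$, while every other single node gives at least $2N+2c+1$. The greedy rule therefore starts with $z$. After its second choice one clique still has no leader, and each node of that clique has resistance at least $1$ to the leader set. The greedy error is thus at least $N$. On the other hand, $J_\infty(\{u,v\})=2c+\frac12<\frac92$, so the ratio exceeds $(n-1)/9$. A similar obstruction for shortest-path group closeness appears in \cite{STW}.

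A multiplicative factor $(1-1/e)^{-1}$ for the greedy error is asserted in \cite[Sec.~2]{MS} as a consequence of \cite{NWF}. The theorem of \cite{NWF} bounds only the decrease in error, and the example shows that the multiplicative assertion fails. The model of \cite{MS} has one permanently observed node; attaching that node to $z$ by an edge of sufficiently small weight preserves the example.

\section{Application to Nystr\"om Approximation}\label{sec:nystrom}

Let $A$ be positive definite and $H=A^{-1}$. The Nystr\"om approximation of $H$ from the columns in $S$ is $H[S]^TH_S^{-1}H[S]$. Its error in nuclear norm is $\Tr(A_F^{-1})$. When $A$ is diagonally dominant with off-diagonal entries of both signs, Colbrook \cite{Col} showed that this error need not be supermodular. Our argument does not depend on the signs.

\begin{corollary}
Let $A$ be symmetric positive definite with $A_{i,i}\ge\sum_{j\ne i}|A_{i,j}|$ for all $i$. Let $\Phi$ hold orthonormal eigenvectors for its $m<n$ smallest eigenvalues, and draw $S$ from (\ref{eq:dpp}). Then the expected nuclear-norm error of the Nystr\"om approximation of $A^{-1}$ is at most twice that of its best approximation of rank $m$.
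\end{corollary}

\begin{proof}
Gaussian elimination preserves diagonal dominance. The Schur complement $B$ of $A$ onto a set $U$ is therefore diagonally dominant, and so satisfies (\ref{eq:two}). For $b$ supported on $U$,
\[
b^TA^{-1}b=b[U]^TB^{-1}b[U]\ge\tfrac12\sum_{u\in U}b_u^2/B_{u,u}.
\]
Moreover, $1/B_{u,u}=(A_F^{-1})_{u,u}$ when $F$ is the complement of $U\setminus u$. Grouping terms as in (\ref{eq:group}) and applying Lemma~\ref{lem:cb} gives $\mathbb E\Tr(A_F^{-1})\le2\Tr\big(A^{-1}(I-\Phi\Phi^T)\big)$. The last trace is the optimal rank-$m$ error.
\end{proof}

\section{Final Remarks}\label{sec:final}

The joint centrality of a particular leader set depends on the detailed geometry of the graph. We have shown that its maximum over sets of $m$ noise-free leaders is fixed, up to a sharp factor of two, by the Laplacian eigenvalues alone. The proof yields a sampling algorithm, and $T_m$ certifies the quality of its output. Followed by greedy additions, the same sampling gives a constant factor for arbitrary gains.

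Several questions remain. The factor two is optimal for the comparison with $T_m$, but we have not shown it to be the best ratio attainable in polynomial time, and a gap remains between it and Proposition~\ref{prop:hard}. We do not claim that the constant $48$ is optimal. Both algorithms are randomized, and it would be useful to match them deterministically. Finally, our proofs rely on the symmetry of $L$ and do not cover directed networks.

\appendices

\section{Sharpness in Theorem~\ref{thm:main}}\label{app:sharp}

The star of order $n$ has Laplacian eigenvalues $0,1,\dots,1,n$, so $T_m=n-m-1+1/n$. A leader set containing the center has $J_\infty(S)=n-m$. Hence $J^*/T_m\to1$ as $n\to\infty$.

Next, arrange $m$ cliques of order $N\ge4m$ in a row, and join consecutive cliques by one edge. Adding edges does not decrease Laplacian eigenvalues, so $\lambda_i\ge N$ for $i>m$, and $T_m\le m(N-1)/N$. We use the bound $R(x,S)\ge1/(g^TLg)$, valid whenever $g$ vanishes on $S$ and $g(x)=1$.

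If some clique has no leader, its indicator vector $g$ has $g^TLg\le2$. Then $J_\infty(S)\ge N/2\ge2m$. Otherwise each clique has exactly one leader. For a follower $x$, let $g$ be $1$ at $x$, $0$ at the leader of its clique, $\frac12$ on the rest of that clique, and $0$ elsewhere. Then $g^TLg\le N/2+2$, so $J_\infty(S)\ge2m(N-1)/(N+4)$. In both cases $J_\infty(S)/T_m\ge2N/(N+4)$, which tends to $2$. \hfill$\square$

\section{Proofs of Lemmas~\ref{lem:spare}, \ref{lem:near} and~\ref{lem:gain}}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:spare}]
Let $c_o=h_o^T\hat Lh_o=B^O_{o,o}$, which is positive because $m\ge2$. We first show that
\begin{align}
h_o(x)\big(1-h_o(x)\big)\le c_oR(x,O).\label{eq:share}
\end{align}
For $x\in O$ both sides vanish. Otherwise, $h_o$ is harmonic outside $O\cup\{x\}$, so $c_o$ equals its energy in the Kron reduction onto that set. By (\ref{eq:kron}), the edge from $x$ to $o'\in O$ in this reduction has weight $h_{o'}(x)/R(x,O)$. Keeping only these edges and writing $h=h_o(x)$, we get
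\[
c_oR(x,O)\ge h(1-h)^2+(1-h)h^2=h(1-h).
\]

Now define
\[
Y=G_O+\sum_{o\in O}\frac{\theta_o}{2c_o}h_oh_o^T.
\]
By (\ref{eq:share}) and $\sum_oh_o(x)=1$,
\begin{align}
\Tr(Y_\V)=J^*+\frac12\sum_{x\in\V}\sum_{o\in O}\frac{h_o(x)^2(1-h_o(x))^2}{c_o}\le J^*+\frac12\sum_{x\in\V}R(x,O)=\frac32J^*.\label{eq:trY}
\end{align}

Let $P=\hat L^{1/2}Y\hat L^{1/2}$. By (\ref{eq:block}), the matrix $\hat L^{1/2}G_O\hat L^{1/2}$ is an orthogonal projection of rank $\hat n-m$, and it annihilates each $\hat L^{1/2}h_o$. The remaining part of $P$ has the same nonzero eigenvalues as $\Delta^{1/2}B^O\Delta^{1/2}$, where $\Delta=\diag(\theta_o/(2c_o))$. This matrix has trace $\Theta/2$, and by (\ref{eq:two}) it is at most $\diag(\theta_o)\preceq I$. Consequently
\[
0\preceq P\preceq I,\qquad P\one=0,\qquad\Tr P=\hat n-m+\Theta/2\ge\hat n-\ell.
\]

Extend each eigenvector $\nu_i$ of $L$ to a vector $\hat\nu_i$ by giving each added pendant node the value at its neighbor. Then $\hat L\hat\nu_i$ equals $\lambda_i\nu_i$ on $\V$ and zero elsewhere. It follows that the vectors $z_i=\lambda_i^{-1/2}\hat L^{1/2}\hat\nu_i$, for $2\le i\le n$, are orthonormal and orthogonal to $\one$, and that
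\[
t_i:=z_i^TPz_i=\lambda_i\,\nu_i^TY_\V\nu_i\in[0,1].
\]
The trace of $I-P$ on $\one^\perp$ is at most $\ell-1$. Hence $\sum_{i=2}^n(1-t_i)\le\ell-1$, that is, $\sum_{i=2}^nt_i\ge n-\ell$. Since $1/\lambda_i$ is nonincreasing in $i$,
\[
\Tr(Y_\V)\ge\sum_{i=2}^n\frac{t_i}{\lambda_i}\ge\sum_{i=\ell+1}^n\frac1{\lambda_i}=T_\ell.
\]
Together with (\ref{eq:trY}), this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:near}]
We first show that every terminal $o$ satisfies
\begin{align}
R(o,U)\le2R(o,S_0).\label{eq:double}
\end{align}
We may assume $o\notin U$. For $s\in S_0$, let $t\in U$ be the terminal chosen for $s$, so that $r_{s,t}\le r_{s,o}$. By (\ref{eq:three}) and (\ref{eq:hit}), the walk from $s$ reaches $o$ before $t$ with probability at most $\frac12$. It therefore reaches $o$ before $U$ with probability at most $\frac12$, and $G_U(s,o)\le\frac12R(o,U)$. Apply (\ref{eq:markov}) with $U'=U\cup S_0$ and $x=y=o$. This gives $R(o,U)\le R(o,S_0)+\frac12R(o,U)$, which is (\ref{eq:double}).

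Next fix $x\in\V$, and put $G=G_{S_0}$, $p=\sum_oh_o(x)\e_o$ and $b=\e_x-p$. By (\ref{eq:block}), $b=\hat LG_O\e_x$, so (\ref{eq:dir}) gives $b^TGb\le b^T\hat L^+b=R(x,O)$. Also $\e_x^TGb\ge0$, because $G(o,x)\le G(x,x)$ and $p$ is a probability vector. Since the entries of $G$ are nonnegative,
\[
\sum_{o\in O}h_o(x)^2R(o,S_0)\le p^TGp=G(x,x)-2\e_x^TGb+b^TGb\le R(x,S_0)+R(x,O).
\]
Summing over $x\in\V$ and using (\ref{eq:double}) completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gain}]
Sums below run over $x\in\V$ and $o\in O\setminus U$. Let $\xi_x=R(x,U)-R(x,U\cup O)$, so that $X=\sum_x\xi_x$. Write $R_o=R(o,U)$. By (\ref{eq:add}) and monotonicity,
\begin{align}
G_U(o,x)^2\le R_o\,\xi_x,\qquad\sum_xG_U(o,x)^2\le R_o\,\tau.\label{eq:twobounds}
\end{align}
By (\ref{eq:markov}) and $h_o^{U\cup O}\le h_o$,
\[
X\le\sum_{x,o}h_o(x)G_U(o,x)=\sum_{x,o}h_o(x)^2G_U(o,x)+\sum_{x,o}h_o(x)\big(1-h_o(x)\big)G_U(o,x).
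\]
For the first sum, use the first bound in (\ref{eq:twobounds}), the Cauchy--Schwarz inequality and $\sum_oh_o(x)^2\le1$. The sum is at most
\[
\Big(\sum_{x,o}h_o(x)^2R_o\Big)^{1/2}\Big(\sum_{x,o}h_o(x)^2\xi_x\Big)^{1/2}\le\sqrt{aX}.
\]
For the second sum, apply Cauchy--Schwarz in $x$ with the second bound in (\ref{eq:twobounds}), and then in $o$. The sum is at most
\[
\sum_o\sqrt{\theta_ow_o}\,\sqrt{R_o\tau}\le\sqrt{a\Theta\tau}.\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{prop:hard}}\label{app:hard}

There is an $\eta>0$ such that approximating minimum vertex cover within a factor $1+\eta$ is NP-hard on $3$-regular graphs \cite{CC}. Components can be treated separately, so we may assume that the graph is connected. Let $A$ be its adjacency matrix, and let $e(F)$ be the number of edges with both ends in $F$. Since $L_F=3I-A_F$ is positive definite and $A_F$ is nonnegative, the spectral radius of $A_F$ is less than $3$. Hence
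\[
J_\infty(S)=\sum_{p\ge0}\frac{\Tr(A_F^p)}{3^{p+1}}\ge\frac{n-m}3+\frac{2e(F)}{27},
\]
with equality when $S$ is a vertex cover.

Let $m$ be the minimum size of a vertex cover. Then $m\ge n/2$ and $J^*=(n-m)/3$. A $(1+\varepsilon_0)$-approximation $S$ therefore has $e(F)\le\frac92\varepsilon_0(n-m)\le\frac92\varepsilon_0m$. Adding one end of each uncovered edge to $S$ gives a vertex cover of size at most $(1+\frac92\varepsilon_0)m$. We can run this procedure for every value of $m$ and keep the smallest cover, so the claim holds with $\varepsilon_0=2\eta/9$. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{PB} S. Patterson and B. Bamieh, ``Leader selection for optimal network coherence,'' in \emph{Proc. IEEE Conf. Decision and Control}, 2010.

\bibitem{LFJ} F. Lin, M. Fardad, and M. R. Jovanovi\'c, ``Algorithms for leader selection in stochastically forced consensus networks,'' \emph{IEEE Trans. Automat. Control}, vol.~59, 2014.

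\bibitem{MS} S. Mahalanabis and D. \v{S}tefankovi\v{c}, ``Subset selection for Gaussian Markov random fields,'' arXiv:1209.5991, 2012.

\bibitem{FoLi} M. Fornace and M. Lindsey, ``Column and row subset selection using nuclear scores: algorithms and theory for Nystr\"om approximation, CUR decomposition, and graph Laplacian reduction,'' arXiv:2407.01698, 2024.

\bibitem{FL} K. Fitch and N. E. Leonard, ``Joint centrality distinguishes optimal leaders in noisy networks,'' arXiv:1407.1569, 2014.

\bibitem{LPSYZ} H. Li, R. Peng, L. Shan, Y. Yi, and Z. Zhang, ``Current flow group closeness centrality for complex networks,'' in \emph{Proc. World Wide Web Conf.}, 2019; arXiv:1802.02556.

\bibitem{PMD} S. Patterson, N. McGlohon, and K. Dyagilev, ``Optimal $k$-leader selection for coherence and convergence rate in one-dimensional networks,'' arXiv:1604.07094, 2016.

\bibitem{CBP} A. Clark, L. Bushnell, and R. Poovendran, ``A supermodular optimization framework for leader selection under link noise in linear multi-agent systems,'' \emph{IEEE Trans. Automat. Control}, vol.~59, pp.~283--296, 2014.

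\bibitem{MP} E. Mackin and S. Patterson, ``Submodular optimization for consensus networks with noise-corrupted leaders,'' arXiv:1712.08212, 2017.

\bibitem{DRVW} A. Deshpande, L. Rademacher, S. Vempala, and G. Wang, ``Matrix approximation and projective clustering via volume sampling,'' \emph{Theory of Computing}, vol.~2, 2006.

\bibitem{BW} M.-A. Belabbas and P. J. Wolfe, ``Spectral methods in machine learning and new strategies for very large datasets,'' \emph{Proc. Natl. Acad. Sci. USA}, vol.~106, 2009.

\bibitem{GS} V. Guruswami and A. K. Sinop, ``Optimal column-based low-rank matrix reconstruction,'' in \emph{Proc. ACM-SIAM Symp. Discrete Algorithms}, 2012.

\bibitem{TAB} N. Tremblay, P.-O. Amblard, and S. Barthelm\'e, ``Graph sampling with determinantal processes,'' arXiv:1703.01594, 2017.

\bibitem{BBC} A. Belhadji, R. Bardenet, and P. Chainais, ``A determinantal point process for column subset selection,'' \emph{J. Mach. Learn. Res.}, vol.~21, 2020.

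\bibitem{CK} A. Cortinovis and D. Kressner, ``Adaptive randomized pivoting for column subset selection, DEIM, and low-rank approximation,'' arXiv:2412.13992, 2024.

\bibitem{LP} R. Lyons and Y. Peres, \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{DB} F. D\"orfler and F. Bullo, ``Kron reduction of graphs with applications to electrical networks,'' \emph{IEEE Trans. Circuits Syst. I}, vol.~60, 2013.

\bibitem{HKPV} J. B. Hough, M. Krishnapur, Y. Peres, and B. Vir\'ag, ``Determinantal processes and independence,'' \emph{Probability Surveys}, vol.~3, 2006.

\bibitem{PYZ} S. Patterson, Y. Yi, and Z. Zhang, ``A resistance distance-based approach for optimal leader selection in noisy consensus networks,'' arXiv:1708.06873, 2017.

\bibitem{STW} C. Schulz, J. Ternes, and H. Woydt, ``Advances in exact and approximate group closeness centrality maximization,'' arXiv:2603.25642, 2026.

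\bibitem{NWF} G. L. Nemhauser, L. A. Wolsey, and M. L. Fisher, ``An analysis of approximations for maximizing submodular set functions---I,'' \emph{Math. Program.}, vol.~14, pp.~265--294, 1978.

\bibitem{Col} M. J. Colbrook, ``Nystr\"om error beyond $M$-matrices: a minimal diagonally dominant obstruction,'' arXiv:2607.19282, 2026.

\bibitem{CC} M. Chleb\'ik and J. Chleb\'ikov\'a, ``Complexity of approximating bounded variants of optimization problems,'' \emph{Theoret. Comput. Sci.}, vol.~354, 2006.

\end{thebibliography}

\end{document}
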